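\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fF}{\mathfrak F}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
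\newcommand{\sv}{\mathsf v}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Spectral gap for Hastings--Levitov growth]{Spectral gap for regularized Hastings--Levitov growth on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the regularized Hastings--Levitov process $\mathrm{ALE}(\alpha,\eta,\sigma)$ with slit particles on a cylinder, seen from the top of the cluster, has a spectral gap on H\"older observables. The result holds for all real $\alpha$ and $\eta$, every $\sigma>0$ and every particle size. It therefore covers the DLA exponent $\alpha=2$ and the whole turbulent range $\alpha+\eta>1$. We deduce uniqueness of the stationary law, a law of large numbers and a central limit theorem for the height, and vertical stationarity of the cluster. The case $\alpha=\eta=0$ of the last result answers a question of Procaccia and Zhuchenko.

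The state of the process is a conformal map, but each step contains only one random angle, so the noise has finite-dimensional range on every time block. We show that the angles nevertheless stabilize the linearized growth. Variations of old angles produce functions which, near the top of the cluster, are close to a single exponential of high frequency. These functions neutralize the feedback through the particle sizes, one particle at a time. A coupling then gives the spectral gap.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffusion-limited aggregation (DLA) \cite{WS} and dielectric breakdown \cite{NPW} are the basic models of Laplacian growth, in which a cluster advances at a rate set by harmonic measure. Hastings and Levitov \cite{HL} represented a planar cluster as a composition of conformal maps, one for each particle. Carleson and Makarov \cite{CM} developed a related approach through Loewner's equation. In the model $\mathrm{HL}(\alpha)$, the capacity of a new particle is scaled by the power $-\alpha$ of the derivative of the current map, and $\alpha=2$ corresponds to DLA. Hastings and Levitov found the growth to be stable for $\alpha<1$ and described it as turbulent for $\alpha>1$. The long time statistics of the turbulent regime are known mainly from simulations.

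A cylinder is the natural place to look for a statistically steady state. In simulations the cluster soon forgets its seed and then rises at a constant speed \cite{SBDS,TCLP,MTCLP}. The dependence of this speed on the particle size is used to measure the fractal dimension \cite{Halsey}. For lattice DLA a steady state exists because a full layer of particles occasionally forms and regenerates the process. Conformal growth has no such regeneration. One is thus led to ask whether it has a unique steady state, and how quickly that state is reached. Marchetti, Taloni, Caglioti, Loreto and Pietronero \cite{MTCLP} argued for uniqueness at $\alpha=2$ on the basis of simulations. Procaccia and Zhuchenko \cite[Question~2]{PZ} asked whether vertical stationarity holds for the cylindrical process with $\alpha=0$.

We answer these questions for the regularized family $\mathrm{ALE}(\alpha,\eta,\sigma)$ of \cite{JST,STV,NST}, grown with slit particles on the cylinder $\mathbb C/2\pi i\Z$. The cluster map evolves by
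\[
 \Phi_n=\Phi_{n-1}\circ f_{\theta_n,c_n},\qquad
 c_n=c\,|\Phi_{n-1}'(\sigma+i\theta_n)|^{-\alpha}.
\]
Here $f_{\theta,t}$ attaches a slit of capacity $t$ at the angle $\theta$, and $\theta_n$ has conditional density proportional to $|\Phi_{n-1}'(\sigma+i\theta)|^{-\eta}$.

Our first result is a spectral gap for the chain $\log\Phi_n'$, with no restriction on $\alpha,\eta\in\R$ or on $\sigma,c>0$. It gives a unique stationary law and exponential mixing. We then show that the height of the cluster has a deterministic speed and Gaussian fluctuations, which are nondegenerate exactly when $\alpha\ne0$. Finally, the cluster converges to a bi-infinite random set whose vertically averaged law is translation invariant and ergodic. See Theorems~\ref{thm:gap}, \ref{thm:height} and~\ref{thm:cluster}.

The difficulty lies in the rule for the sizes. When $\alpha=0$, two clusters that receive the same angles approach each other, and mixing follows by the classical method for chains with complete connections \cite{DF}. When $\alpha\ne0$, the same angle produces particles of different sizes in the two clusters. The linearized step is a strict contraction plus a feedback of rank one, and the feedback may be arbitrarily strong.

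In stochastic PDE, such a defect is removed by shifting the noise \cite{HM,Shi,KNS,LL}. From Liu and Lu \cite{LL} we use the following scheme. One splits the linearization into a stable and a compact part, compensates the compact part up to a fixed margin uniformly on a compact set, and restores the exact marginal by a maximal coupling. The Tikhonov feedback and the change of variables that we use for bounded noise follow \cite{Shi,KNS}. In \cite{KNS,LL} the compensation comes from the dense range of the derivative in the noise over one time block. That is impossible here, since $n$ steps supply only $n$ real parameters. Section~\ref{sec:criterion} therefore assumes only that the part of the linearization which the noise cannot reach contracts on average.

The main work is to verify this assumption, and it has three steps. First, the singularities at the tips of the slits make the variations of different particles quantitatively independent. Consequently, $N$ angles generate an $N$-dimensional space of holomorphic functions whose frequencies are at most polynomial in $N$. Second, a pigeonhole argument in height and dimension shows that, at most heights, this space contains several independent functions that behave like one exponential $e^{-m\zeta}$ with $m$ large. Third, the real parts of such functions are unlikely to be small at the next sampling points. A combination of them is then seen by the next particle and almost invisible to all later ones. By duality this removes the feedback at most steps.

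We close by comparing with earlier rigorous work. Rohde and Zinsmeister \cite{RZ} studied scaling limits and dimension bounds for Hastings--Levitov clusters, and Norris and Turner \cite{NT} described $\mathrm{HL}(0)$ in the small-particle limit. Small-particle limits for regularized planar models were found under strong regularization in \cite{JST}, for $\alpha=0$, $\eta>1$ and very weak regularization in \cite{STV}, and in the subcritical range $\alpha+\eta\le1$ in \cite{NST}. The results on the half-plane \cite{BPT} and on the cylinder \cite{PZ,CPZ,FSZ} concern $\alpha=\eta=0$, where the particle maps are independent. We know of no earlier proof of a unique steady state, or of the existence of the growth speed, for Hastings--Levitov growth on a cylinder with $\alpha\ne0$.

\section{Settings and main results}\label{sec:setting}

Let $\Cyl=\mathbb C/2\pi i\Z$ and $\T=\R/2\pi\Z$. Put $\Hh_x=\{z\in\Cyl:\RE z>x\}$ and $\Hh=\Hh_0$. We call $\RE z$ the \emph{height} of $z$, and we call translations by real numbers \emph{vertical}. Cylinders of other widths reduce to this one by scaling. We fix $\alpha,\eta\in\R$ and $\sigma,c>0$. Constants $C$ may depend on these four numbers and may change from line to line.

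Let $\Sigma$ be the set of univalent maps $\Phi:\Hh\to\Cyl$ with $\Phi(z)=z+T(\Phi)+o(1)$ as $\RE z\to\infty$, where $T(\Phi)\in\R$. Let $\Sigma_0=\{\Phi\in\Sigma:T(\Phi)=0\}$. The substitution $e^{-z}\mapsto e^{-\Phi(z)}$ identifies $\Sigma_0$ with the class of normalized univalent functions on the unit disc. Thus $\Sigma_0$ is compact under locally uniform convergence. With $x=\RE z$, Koebe's theorems \cite[Chapter~2]{Duren} give
\begin{equation}\label{eq:koebe}
\begin{gathered}
 x+2\log(1-e^{-x})\le\RE\Phi(z)-T(\Phi)\le x+\log4,\\
 \tanh(x/2)\le|\Phi'(z)|\le\coth(x/2),\qquad \Phi(\Hh)\supset\Hh_{T(\Phi)+\log4}.
\end{gathered}
\end{equation}

For a holomorphic function $h=\sum_{j\ge1}h_{(j)}e^{-jz}$ vanishing at $+\infty$, put
\[
 \norm h_x^2=\frac1{2\pi}\int_\T|h(x+iy)|^2\dd y=\sum_{j\ge1}|h_{(j)}|^2e^{-2jx}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:point}
 |h(z)|\le(e^{2s}-1)^{-1/2}\norm h_x,\qquad \RE z\ge x+s,\quad s>0.
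\end{equation}
Let $X$ be the \emph{real} Hilbert space of such functions with norm $\norm h=\norm h_{\sigma/2}$. The state space is
\[
 G=\{\log\Phi':\Phi\in\Sigma_0\}\subset X,
\]
where the logarithm vanishes at $+\infty$. The map $\Phi\mapsto\log\Phi'$ is a continuous bijection from $\Sigma_0$ to $G$. Hence $G$ is compact and homeomorphic to $\Sigma_0$.

\subsection{The growth process}
Let $f_t$ be the flow of the vector field $\coth(z/2)$ on $\Hh$. Explicitly,
\begin{equation}\label{eq:slit}
 \cosh\frac{f_t(z)}2=e^{t/2}\cosh\frac z2,\qquad
 f_t'(z)=\frac{\tanh(z/2)}{\tanh(f_t(z)/2)}.
\end{equation}
Then $f_t\in\Sigma$, $T(f_t)=t$ and $f_t(\Hh)=\Hh\setminus(0,\ell(t)]$, where $\sinh^2(\ell(t)/2)=e^t-1$. Put $f_{\theta,t}(z)=i\theta+f_t(z-i\theta)$. For $g\in X$ and $\theta\in\T$, define
\begin{equation}\label{eq:model}
\begin{gathered}
 \fc(g,\theta)=c\,e^{-\alpha\RE g(\sigma+i\theta)},\qquad
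 \rho(g,\theta)=\frac{e^{-\eta\RE g(\sigma+i\theta)}}{\int_\T e^{-\eta\RE g(\sigma+i\theta')}\dd\theta'},\\
 F(g,\theta)=g\circ f_{\theta,t}+\log f_{\theta,t}',\qquad t=\fc(g,\theta).
\end{gathered}
\end{equation}

Start from any $\Phi_0\in\Sigma$, and write $g_n=\log\Phi_n'$ and $T_n=T(\Phi_n)$. Given the past, choose $\theta_n$ with density $\rho(g_{n-1},\cdot)$ and set
\[
 c_n=\fc(g_{n-1},\theta_n),\qquad \Phi_n=\Phi_{n-1}\circ f_{\theta_n,c_n}.
\]
Then $T_n=T_{n-1}+c_n$ and $g_n=F(g_{n-1},\theta_n)$. So $(g_n)$ is a Markov chain on $G$, whose transition operator we denote by $P$. The cluster and its $n$th particle are
\[
 K_n=\Cyl\setminus\Phi_n(\Hh)=K_{n-1}\cup Q_n,\qquad
 Q_n=\Phi_{n-1}\bigl(i\theta_n+(0,\ell(c_n)]\bigr).
\]
By \eqref{eq:koebe}, on $G\times\T$ we have
\begin{equation}\label{eq:bounds}
 c_-\le\fc\le c_+,\qquad c_\pm=c\coth(\sigma/2)^{\pm|\alpha|},\qquad \rho\le C.
\end{equation}

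\subsection{Main results}
For $\varphi:G\to\R$, write $[\varphi]_\gamma=\sup_{g\ne g'}|\varphi(g)-\varphi(g')|/\norm{g-g'}^\gamma$. Our first result is the spectral gap.

\begin{theorem}\label{thm:gap}
For all $\alpha,\eta\in\R$ and $\sigma,c>0$, the chain $(g_n)$ has a unique invariant probability measure $\mu$. There are $\gamma\in(0,1]$ and $C,\varrho>0$ such that
\begin{equation}\label{eq:gap}
 \sup_G|P^n\varphi-\mu(\varphi)|+[P^n\varphi]_\gamma\le Ce^{-\varrho n}[\varphi]_\gamma,\qquad n\ge0.
\end{equation}
As a measure on $\Sigma_0$, $\mu$ depends weakly continuously on $(\alpha,\eta,\sigma,c)$.
\end{theorem}

The second result concerns the height $H_n=\sup\{\RE z:z\in K_n\}$ of the cluster.

\begin{theorem}\label{thm:height}
Let $\sv=\int_G\int_\T\fc\,\rho\dd\theta\dd\mu$. There is $\varsigma\ge0$ such that, for every $\Phi_0\in\Sigma$,
\[
 \frac{H_n}n\to\sv\quad\text{almost surely},\qquad
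 \frac{H_n-n\sv}{\sqrt n}\Longrightarrow\mathcal N(0,\varsigma^2).
\]
The speed $\sv$ is continuous in $(\alpha,\eta,\sigma,c)$, and $\varsigma>0$ if and only if $\alpha\ne0$.
\end{theorem}

The third result concerns the cluster as a set. Identify $\Cyl$, together with its two ends, with the Riemann sphere through $z\mapsto e^{-z}$. Let $\fF$ be the space of closed subsets of $\Cyl$. We add both ends to each set and use the spherical Hausdorff distance, which makes $\fF$ compact. Let $K_\infty$ be the closure of $\bigcup_nK_n$.

Let $(g_k^*,\theta_k^*)_{k\in\Z}$ be the stationary chain with $g_k^*\sim\mu$. The normalization $T_0^*=0$ determines maps $\Phi_k^*$, capacities $c_k^*$ and particles $Q_k^*$ for all $k\in\Z$. Put $K_0^*=\Cyl\setminus\Phi_0^*(\Hh)=\bigcup_{k\le0}Q_k^*$, and let $K^*$ be the closure of $\bigcup_{k\in\Z}Q_k^*$.

\begin{theorem}\label{thm:cluster}
Let $\Phi_0\in\Sigma$ be arbitrary.
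\begin{enumerate}
\item[(i)] Almost surely, each compact subset of $\Cyl$ meets finitely many $Q_k^*$. The pair $(K_n-T_n,K_\infty-T_n)$ converges in law to $(K_0^*,K^*)$.
\item[(ii)] The probability measure on $\fF$ defined by
\[
 \Pi(\varphi)=\frac1\sv\,\E\int_0^{c_1^*}\varphi(K^*-y)\dd y
\]
is invariant under all translations of $\Cyl$ and ergodic under the vertical ones. For every $\varphi\in C(\fF)$,
\[
 \frac1Y\int_0^Y\varphi(K_\infty-y)\dd y\longrightarrow\Pi(\varphi)\quad\text{in probability as }Y\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\alpha=\eta=0$ the parameter $\sigma$ plays no role, and $(K_n)$ is the sequence of clusters of the process in \cite{PZ}, up to scaling. Theorem~\ref{thm:cluster} thus answers \cite[Question~2]{PZ} affirmatively. For other exponents our proof needs $\sigma>0$ and slit particles, while the simulations in \cite{MTCLP,Halsey} use $\sigma=0$ and bumps. Our constants are not uniform as $\sigma\to0$ or $c\to0$, and we make no claim about the fractal dimension.
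\end{remark}

\section{A stabilization criterion for spectral gap}\label{sec:criterion}

In this section $X$ is any real separable Hilbert space and $G\subset X$ is compact. We are given $F:X\times\T\to X$ with $F(G\times\T)\subset G$, and positive probability densities $\rho(g,\cdot)$ on $\T$ for $g\in X$. The chain is $g_n=F(g_{n-1},\theta_n)$, where $\theta_n$ has conditional density $\rho(g_{n-1},\cdot)$. The first assumption is a regularity condition.

\begin{assumption}\label{ass:smooth}
The maps $F$ and $\rho$ are $C^2$. They are bounded on bounded sets, together with their derivatives of order at most two.
\end{assumption}

For $\bt=(\theta_1,\dots,\theta_n)$, write $g_n=F_n(g_0,\bt)$ and $\rho_n(g_0,\bt)=\prod_{k\le n}\rho(g_{k-1},\theta_k)$. These maps have the same regularity. Let $\E_g$ denote integration against $\rho_n(g,\bt)\dd\bt$, and put
\[
 \cJ_n=D_gF_n,\qquad \cA_n=D_\bt F_n,\qquad
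 q_n=\sup\{\norm{\cJ_n^*\xi}:\norm\xi\le1,\ \cA_n^*\xi=0\}.
\]
Thus $q_n$ is the norm of $\cJ_n$ followed by the orthogonal projection onto $(\Ran\cA_n)^\perp$. The second assumption takes the place of a dense range condition.

\begin{assumption}\label{ass:stab}
There are $n_*\ge1$ and $\gamma\in(0,1]$ with $\sup_{g\in G}\E_g\,q_{n_*}^\gamma<1$.
\end{assumption}

The last assumption brings distant states together.

\begin{assumption}\label{ass:access}
There is $g_*\in G$ such that, for every $r>0$ and all sufficiently large $n$, we have $\inf_{g\in G}P^n(g,B(g_*,r))>0$.
\end{assumption}

\begin{theorem}\label{thm:criterion}
Under Assumptions~\ref{ass:smooth}--\ref{ass:access}, the chain has a unique invariant probability measure $\mu$ on $G$, and \eqref{eq:gap} holds.
\end{theorem}

We prove this at the end of the section. Write $\cJ=\cJ_{n_*}$ and $\cA=\cA_{n_*}$.

\subsection{Uniform feedback}
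We first replace the projection in Assumption~\ref{ass:stab} by a differentiable feedback.

\begin{proposition}\label{prop:feedback}
There are $\vartheta<1$ and a $C^1$ map $R:X\times\T^{n_*}\to\mathcal L(X,\R^{n_*})$ such that $\E_g\norm{\cJ+\cA R}^\gamma\le\vartheta$ for all $g\in G$.
\end{proposition}

\begin{proof}
For $\lambda>0$, put $R_\lambda=-(\cA^*\cA+\lambda)^{-1}\cA^*\cJ$. This map is $C^1$, and
\[
 \cJ+\cA R_\lambda=\lambda(\cA\cA^*+\lambda)^{-1}\cJ.
\]
Since $\cA\cA^*$ has finite rank, the norm of the right side decreases to $q_{n_*}$ as $\lambda\downarrow0$. Choose $\vartheta<1$ larger than the supremum in Assumption~\ref{ass:stab}. The sets $\{g\in G:\E_g\norm{\cJ+\cA R_\lambda}^\gamma<\vartheta\}$ are open. They increase as $\lambda\downarrow0$, and they cover $G$ by dominated convergence. By compactness, one of them equals $G$.
\end{proof}

\subsection{Coupling of nearby states}
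For $r>0$, let $d_r(g,g')=1\wedge(\norm{g-g'}/r)^\gamma$.

\begin{proposition}\label{prop:coupling}
There are $r>0$ and $\vartheta'<1$ with the following property. Whenever $g,g'\in G$ and $d_r(g,g')<1$, the laws $P^{n_*}(g,\cdot)$ and $P^{n_*}(g',\cdot)$ have a coupling under which the mean $d_r$-distance is at most $\vartheta'd_r(g,g')$.
\end{proposition}

\begin{proof}
Put $h=g'-g$ and $\Psi(\bt)=\bt+R(g,\bt)h$. Then $\Psi$ is within $C\norm h$ of the identity in $C^1$, so it is a diffeomorphism of $\T^{n_*}$ if $r$ is small. Taylor's formula gives
\[
 \norm{F_{n_*}(g',\Psi(\bt))-F_{n_*}(g,\bt)}\le\norm{\cJ+\cA R}\,\norm h+C\norm h^2.
\]

Let $\bt$ have density $\rho_{n_*}(g,\cdot)$. The density of $\Psi(\bt)$ at the point $\Psi(\bt)$ equals $\rho_{n_*}(g,\bt)/\det D\Psi(\bt)$. This differs from $\rho_{n_*}(g',\Psi(\bt))$ by at most $C\norm h$. A maximal coupling therefore gives a random vector $\bt'$ with density $\rho_{n_*}(g',\cdot)$ which equals $\Psi(\bt)$ outside an event of probability $C\norm h$. Since $\norm h\le r\,d_r(g,g')$, we obtain
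\[
 \E\,d_r\bigl(F_{n_*}(g,\bt),F_{n_*}(g',\bt')\bigr)\le\bigl(\vartheta+(Cr)^\gamma+Cr\bigr)d_r(g,g').
\]
It remains to take $r$ small.
\end{proof}

\subsection{Proof of the spectral gap criterion}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The argument is the compact case of the weak Harris theorem \cite{HMS}. Fix $r$ from Proposition~\ref{prop:coupling}. Let $[\varphi]$ be the Lipschitz constant of $\varphi$ for $d_r$. It is comparable to $[\varphi]_\gamma$, because $G$ is bounded. By Proposition~\ref{prop:coupling} and the bound $d_r\le1$, the operator $P^{n_*}$ does not increase $[\,\cdot\,]$.

Choose a ball about $g_*$ of $d_r$-diameter at most $1/2$. Let $n_1$ be a multiple of $n_*$ such that this ball is reached at time $n_1$ with probability at least $p>0$ from every state. If $d_r(g,g')=1$, the independent coupling gives
\[
 |P^{n_1}\varphi(g)-P^{n_1}\varphi(g')|\le(1-p^2/2)[\varphi].
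\]
If $d_r(g,g')<1$, Proposition~\ref{prop:coupling} bounds the same difference by $\vartheta'[\varphi]d_r(g,g')$. Hence $P^{n_1}$ strictly contracts $[\,\cdot\,]$.

Since $F$ and $\rho$ are Lipschitz on $G\times\T$, we also have $[P\varphi]_\gamma\le C[\varphi]_\gamma$. Therefore $[P^n\varphi]_\gamma\le Ce^{-\varrho n}[\varphi]_\gamma$. The chain is Feller on a compact space, so it has an invariant measure $\mu$. As $\mu(P^n\varphi)=\mu(\varphi)$, we obtain \eqref{eq:gap}, which implies uniqueness.
\end{proof}

\section{Spectral gap of the growth process}\label{sec:growth}

We now verify the three assumptions for \eqref{eq:model}. Assumptions~\ref{ass:smooth} and~\ref{ass:access} are checked in the first subsection. The next three subsections are devoted to Assumption~\ref{ass:stab}, and the last one proves the main theorems. We fix
\[
 \delta=c_-\tanh(\sigma/4),\qquad b=2\sigma+2+2\bigl|\log(1-e^{-\sigma/2})\bigr|,\qquad k_0=\lceil(2b+1)/c_-\rceil.
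\]
By \eqref{eq:koebe}, every $\Phi\in\Sigma$ satisfies
\begin{equation}\label{eq:b}
 |\RE\Phi(z)-T(\Phi)|\le b\ \text{ if }\ \tfrac\sigma2\le\RE z\le2\sigma,\qquad
 \RE\Phi^{-1}(\zeta)\ge\sigma\ \text{ if }\ \RE\zeta\ge T(\Phi)+b.
\end{equation}

\subsection{Stable part and feedback}
Since $\RE\coth(z/2)\ge\tanh(\RE z/2)$ on $\Hh$, the slit maps push points upward:
\begin{equation}\label{eq:push}
 \RE f_{\theta,t}(z)\ge\RE z+t\tanh(\sigma/4),\qquad \RE z\ge\sigma/2.
\end{equation}
In particular, each map $f_{\theta_n,c_n}$ raises such points by at least $\delta$.

\begin{lemma}\label{lem:basic}
Assumptions~\ref{ass:smooth} and~\ref{ass:access} hold, with $g_*(z)=\log\tanh(z/2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:point}, the maps $\fc$ and $\rho$ are smooth, with derivatives bounded on bounded sets. For $g$ in a bounded subset of $X$, the capacity $t=\fc(g,\theta)$ stays in a compact subset of $(0,\infty)$. By \eqref{eq:push}, $f_{\theta,t}$ then maps $\overline{\Hh_{\sigma/2}}$ into $\Hh_{\sigma/2+s}$ for a fixed $s>0$. There each derivative of $g$ is $O(e^{-\RE z}\norm g)$. The derivatives of $f_{\theta,t}$ in $(\theta,t)$ are bounded on $\overline{\Hh_{\sigma/2}}$, and $\log f_{\theta,t}'$ is a smooth $X$-valued function of $(\theta,t)$. This proves Assumption~\ref{ass:smooth}.

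Take $\theta_1=\dots=\theta_n=0$. The flow property gives $g_n=g_0\circ f_t+\log f_t'$ with $t\ge nc_-$. By \eqref{eq:slit} and \eqref{eq:push}, $g_n\to g_*$ uniformly in $g_0\in G$. For fixed $n$, the map $F_n$ is uniformly continuous on $G\times\T^n$, and $\rho_n$ is bounded below there. Assumption~\ref{ass:access} follows.
\end{proof}

Perturb $g_0$ in a direction $h_0\in X$ and each angle $\theta_n$ in a direction $u_n\in\R$. The first variations $h_n$ of $g_n$ and $v_n$ of $c_n$ satisfy
\begin{equation}\label{eq:lin}
\begin{aligned}
 h_n&=h_{n-1}\circ f_{\theta_n,c_n}+u_nA_n+v_nB_n,\\
 v_n&=-\alpha c_n\RE h_{n-1}(\sigma+i\theta_n)+\partial_\theta\fc(g_{n-1},\theta_n)\,u_n.
\end{aligned}
\end{equation}
Here $A_n$ and $B_n$ are the partial derivatives of $g_{n-1}\circ f_{\theta,t}+\log f_{\theta,t}'$ in $\theta$ and in $t$ at $(\theta_n,c_n)$. They are holomorphic on $\Hh$, and $\norm{A_n}+\norm{B_n}\le C$. The composition in \eqref{eq:lin} is the stable part, and the term containing $\alpha$ is the feedback.

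The stable part becomes the identity in the coordinate $\zeta=\Phi_n(z)$ of the cluster. Take $h_0=0$, and put
\[
 \hat h_n=h_n\circ\Phi_n^{-1},\qquad \hat A_n=A_n\circ\Phi_n^{-1},\qquad \hat B_n=B_n\circ\Phi_n^{-1},\qquad
 \zeta_n=\Phi_{n-1}(\sigma+i\theta_n).
\]
On $\Phi_n(\Hh)$, the equations \eqref{eq:lin} become
\begin{equation}\label{eq:phys}
 \hat h_n=\hat h_{n-1}+u_n\hat A_n+v_n\hat B_n,\qquad
 v_n=-\alpha c_n\RE\hat h_{n-1}(\zeta_n)+\partial_\theta\fc(g_{n-1},\theta_n)\,u_n.
\end{equation}
By \eqref{eq:b} and \eqref{eq:point},
\begin{equation}\label{eq:physbounds}
 |\RE\zeta_n-T_{n-1}|\le b,\qquad |\hat A_n|+|\hat B_n|\le C\ \text{ on }\overline{\Hh_{T_n+b}}.
\end{equation}
Define the real vector space
\[
 \cS_n=\{\hat h_n:(u_1,\dots,u_n)\in\R^n\}=\{h\circ\Phi_n^{-1}:h\in\Ran\cA_n\}.
\]

We shall need formulas for $\hat A_n$ and $\hat B_n$. By \eqref{eq:slit}, the vector fields $(\partial_\theta f_{\theta,t})\circ f_{\theta,t}^{-1}$ and $(\partial_tf_{\theta,t})\circ f_{\theta,t}^{-1}$ are
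\begin{equation}\label{eq:fields}
 \va_{\theta,t}(w)=i\left(1-\sqrt{1-\frac{e^t-1}{\sinh^2((w-i\theta)/2)}}\,\right),\qquad
 \vb_\theta(w)=\coth\frac{w-i\theta}2.
\end{equation}
The root is the principal one. Both fields are holomorphic on $\Cyl$ outside the segment $i\theta+[-\ell(t),\ell(t)]$, and they tend to $0$ and $1$, respectively, at $+\infty$. For a field $y$, write $\Phi_*y=(\Phi'y)\circ\Phi^{-1}$. A variation of $\Phi_n$ of the form $Y\circ\Phi_n$ changes $\log\Phi_n'$ by $Y'\circ\Phi_n$. Hence
\begin{equation}\label{eq:AB}
 \hat A_n=\bigl((\Phi_{n-1})_*\va_{\theta_n,c_n}\bigr)',\qquad
 \hat B_n=\bigl((\Phi_{n-1})_*\vb_{\theta_n}\bigr)'.
\end{equation}

\subsection{Nondegeneracy of the variations}
For a nonzero holomorphic function $h$ vanishing at $+\infty$, define its \emph{frequency} at height $x$ by
\[
 \nu(h,x)=\log\frac{\norm h_x}{\norm h_{x+1}}.
\]
The function $x\mapsto\log\norm h_x$ is convex, so $\nu(h,\cdot)$ is nonincreasing. If $h_{(j)}=0$ for all $j<j_0$, then $\nu(h,\cdot)\ge j_0$.

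\begin{proposition}\label{prop:degree}
For all large $N$ and every $\Phi_0\in\Sigma$, there is an event $\Omega_N$, determined by $\theta_1,\dots,\theta_N$ and of probability at least $1-C/N$, on which
\[
 \dim\cS_N=N,\qquad \nu(\hat h,T_N+b)\le N^C\quad\text{for all }\hat h\in\cS_N\setminus\{0\}.
\]
\end{proposition}

\begin{proof}
We may assume that $T_0=0$. Put $x_*=c_+N+b+1$, so that $x_*\ge T_N+b+1$. Distances in this proof refer to $\norm\cdot_{x_*}$. Let $E_k$ be the real span of $\hat A_j,\hat B_j$ for $j\le k$. Put $\eps=\exp(-N^{C_1})$, with $C_1$ chosen below.

\medskip\noindent\emph{Step 1. One new particle.}
Fix $k\le N$ and $\theta_1,\dots,\theta_{k-1}$, and write $\Phi=\Phi_{k-1}$. Let $\Theta$ be the set of values of $\theta_k$ for which
\begin{equation}\label{eq:near}
 \dist(u\hat A_k+v\hat B_k,E_{k-1})<\eps\quad\text{for some unit vector }(u,v)\in\R^2.
\end{equation}
We claim that $\Theta$ has Lebesgue measure at most $N^{-2}$.

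Otherwise $\Theta$ contains $M=2N+2$ points $\theta^1,\dots,\theta^M$ at mutual distances at least $s=(2MN^2)^{-1}$. For each of them choose $(u^j,v^j)$ and an approximating element $e^j\in E_{k-1}$ as in \eqref{eq:near}. Since $\dim E_{k-1}+1<M$, there is a unit vector $(\lambda_j)\in\R^M$ with $\sum\lambda_je^j=0$ and $\sum\lambda_jv^j=0$. Put $t^j=\fc(g_{k-1},\theta^j)$ and
\[
 y=\sum_{j=1}^M\lambda_j\bigl(u^j\va_{\theta^j,t^j}+v^j\vb_{\theta^j}\bigr).
\]
By \eqref{eq:AB}, $\norm{(\Phi_*y)'}_{x_*}\le\sqrt M\eps$. The condition $\sum\lambda_jv^j=0$ makes $\Phi_*y$ vanish at $+\infty$, so also $\norm{\Phi_*y}_{x_*}\le\sqrt M\eps$. From \eqref{eq:point} and \eqref{eq:koebe} we get
\[
 |y(w)|\le C\sqrt M\eps,\qquad \RE w\ge x_*+3.
\]
The coefficients of $y$ form a unit vector in $\R^{2M}$, and $(x_*+3)/s\le CN^4$. For a suitable $C_1$ this contradicts Lemma~\ref{lem:independence}, and the claim follows.

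\medskip\noindent\emph{Step 2. All particles.}
Let $\Omega_N$ be the event that \eqref{eq:near} fails for every $k\le N$. By Step~1 and \eqref{eq:bounds}, it has probability at least $1-C/N$. On $\Omega_N$, \eqref{eq:phys} and \eqref{eq:physbounds} give
\[
 |(u_k,v_k)|\le\eps^{-1}\norm{\hat h_k}_{x_*},\qquad
 \norm{\hat h_{k-1}}_{x_*}\le(1+C/\eps)\norm{\hat h_k}_{x_*}.
\]
Hence $\max_k|(u_k,v_k)|\le\exp(N^C)\norm{\hat h_N}_{x_*}$. In particular, the map $(u_k)\mapsto\hat h_N$ is injective. Moreover,
\[
 \norm{\hat h_N}_{T_N+b}\le CN\max_k|(u_k,v_k)|\le\exp(N^C)\norm{\hat h_N}_{T_N+b+1}.\qedhere
\]
\end{proof}

\subsection{Almost exponential variations}
Put $L_0=\lceil b+c_+k_0\rceil+2$ and $\tau=\lfloor N^{1/4}\rfloor$. The frequency is monotone and polynomially bounded, so it is almost constant across most windows of heights. The next proposition obtains this for a whole subspace, with a common value of the frequency.

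\begin{proposition}\label{prop:flat}
Let $\eps'>0$, and let $N$ be large depending on $\eps'$. On $\Omega_N$, the following holds for all but $C_{\eps'}\log N$ integers $n\in[N,N+\tau)$. There are $m\ge N/5$ and a subspace $\cW_n\subset\cS_n$ of dimension at least $k_0$, whose elements extend holomorphically to $\Hh_{T_n-L_0-1}$ and satisfy
\begin{equation}\label{eq:flat}
 |\hat h(\zeta)|\le e^{-m(\RE\zeta-T_n)+\eps'm}\norm{\hat h}_{T_n},\qquad |\RE\zeta-T_n|<L_0.
\end{equation}
Whether $n$ is exceptional, and the choice of $m$ and $\cW_n$, depend only on $\theta_1,\dots,\theta_n$.
\end{proposition}

\begin{proof}
Put $L=2L_0+3$ and $\eps=\eps'/(2L_0+2)$.

\medskip\noindent\emph{Step 1. Pigeonhole in height and dimension.}
Let $\cS'\subset\cS_N$ be the subspace on which $\hat h_{(j)}=0$ for $j<\lfloor N/4\rfloor$. Its dimension $N'$ is at least $N/2$. On $\cS'\setminus\{0\}$, all frequencies at heights $x\ge T_N+b$ lie between $N/5$ and $N^C$.

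For an integer $y\ge0$, put $x(y)=T_N+b+y$ and
\[
 \nu_j(y)=\min_{\substack{U\subset\cS'\\ \dim U=j}}\ \max_{\hat h\in U\setminus\{0\}}\nu(\hat h,x(y)),\qquad 1\le j\le N'.
\]
These numbers are nondecreasing in $j$ and nonincreasing in $y$. The function $e^{2\nu(\cdot,x)}$ is a ratio of two positive definite quadratic forms. By the min--max principle, $\nu(\cdot,x(y))\le\nu_j(y)$ on a subspace of dimension $j$, and $\nu(\cdot,x(y))\ge\nu_j(y)$ on a subspace of codimension $j-1$.

For $0\le y\le\lceil c_+\tau\rceil+L$, put
\[
 j(y)=N'-(\tau+k_0)y,\qquad \psi(y)=\log\nu_{j(y)}(y).
\]
We have $j(y)\ge1$, because $\tau^2\le N^{1/2}$. The function $\psi$ is nonincreasing, with values in $[0,C\log N]$. Call $y\le\lceil c_+\tau\rceil$ \emph{flat} if $\psi(y)-\psi(y+L)\le\log(1+\eps)$. By telescoping, at most $C_{\eps'}\log N$ values of $y$ are not flat.

Let $y$ be flat, and put $m=\nu_{j(y+L)}(y+L)$. Intersect the first subspace above for $(j(y),y)$ with the second subspace for $(j(y+L),y+L)$. This gives a subspace $\cW$ of dimension greater than $j(y)-j(y+L)\ge\tau+k_0$, whose nonzero elements satisfy
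\begin{equation}\label{eq:pinch}
 m\le\nu(\hat h,x(y)+L)\le\nu(\hat h,x(y))\le(1+\eps)m.
\end{equation}

\medskip\noindent\emph{Step 2. From heights to times.}
For $n\in[N,N+\tau)$, put $y_n=\lfloor T_n-T_N-b\rfloor-L_0-2$. By \eqref{eq:bounds}, $y_n\le c_+\tau$. Also, $y_n<0$ for at most $C$ values of $n$, and each integer is equal to $y_n$ for at most $1+1/c_-$ values of $n$. So $y_n$ is nonnegative and flat for all but $C_{\eps'}\log N$ values of $n$. For such $n$, take $m$ and $\cW$ from Step~1 and set
\[
 \cW_n=\{\hat h\in\cW:\RE\hat h(\zeta_k)=0\text{ for }N<k\le n\}.
\]
This space has dimension at least $k_0$. Let $\hat h=\hat h_N\in\cW_n$, and take $u_k=0$ for $N<k\le n$. By induction in \eqref{eq:phys}, $v_k=0$ for these $k$, and hence $\hat h_n=\hat h$. Thus $\cW_n\subset\cS_n$.

The interval $[x(y_n)+1,x(y_n)+L]$ contains $[T_n-L_0-1,T_n+L_0]$. By convexity and \eqref{eq:pinch}, the derivative of $-\log\norm{\hat h}_x$ lies in $[m,(1+\eps)m]$ on this interval. Therefore
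\[
 \norm{\hat h}_{T_n+x}\le e^{-mx+\eps'm/2}\norm{\hat h}_{T_n},\qquad -L_0-1\le x\le L_0.
\]
Now apply \eqref{eq:point} with $s=1/m$. This costs a factor $e\sqrt m$, which is at most $e^{\eps'm/2}$ for large $N$, and gives \eqref{eq:flat}.
\end{proof}

\subsection{Stabilization by the angles}
Put $\eps_0=e^{-b}(e^{\delta/2}-1)$.

\begin{definition}\label{def:good}
A time $n\ge0$ is \emph{good} if there is $\hat h\in\cS_n$ such that
\begin{gather}
 \RE\hat h(\zeta_{n+1})=1,\qquad \RE\hat h(\zeta_{n+k})=0\quad(2\le k\le k_0),\label{eq:good1}\\
 |\hat h(\zeta)|\le\eps_0\,e^{-(\RE\zeta-T_n)}\qquad(\RE\zeta\ge T_n+b+1).\label{eq:good2}
\end{gather}
\end{definition}

This property depends only on $\theta_1,\dots,\theta_{n+k_0}$. Most times have it.

\begin{proposition}\label{prop:good}
For every $p>0$ there is $N$ such that, for every $\Phi_0\in\Sigma$, the expected number of times in $[N,N+\tau)$ that are not good is at most $p\tau$.
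\end{proposition}

\begin{proof}
Put $\kappa=1/(4k_0)$, and let $p'>0$ be small. Take $\eps'\le\kappa$ from Lemma~\ref{lem:small} for the pair $(\kappa,p')$, and let $N$ be large. Fix $n\in[N,N+\tau)$, and condition on $\theta_1,\dots,\theta_n$. Suppose that $\Omega_N$ occurs and that Proposition~\ref{prop:flat} provides $m$ and $\cW_n$.

For $j=1,\dots,k_0$, choose $\hat h^j\in\cW_n$ with
\[
 \norm{\hat h^j}_{T_n}=1,\qquad \RE\hat h^j(\zeta_{n+k})=0\quad(1\le k<j).
\]
This is possible because $\dim\cW_n\ge k_0$. All these choices involve only finite-dimensional linear algebra, so we may take $\hat h^j$ to be a Borel function of $\theta_1,\dots,\theta_{n+j-1}$.

Write $y_j=\RE\zeta_{n+j}-T_n$. Given $\theta_1,\dots,\theta_{n+j-1}$, apply Lemma~\ref{lem:small} to the function $\hat h^j(T_n+\cdot)$ and the map $\Phi_{n+j-1}-T_n$. By \eqref{eq:bounds}, outside an event of conditional probability $Ck_0p'$,
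\[
 |\RE\hat h^j(\zeta_{n+j})|\ge e^{-my_j-\kappa m},\qquad 1\le j\le k_0.
\]
In that case the matrix $M_{kj}=e^{my_k}\RE\hat h^j(\zeta_{n+k})$ is lower triangular. Its diagonal entries have modulus at least $e^{-\kappa m}$, and by \eqref{eq:flat} all its entries have modulus at most $e^{\kappa m}$. Solve $M\lambda=(e^{my_1},0,\dots,0)$ by forward substitution. Since $y_1\le b$,
\[
 \sum_j|\lambda_j|\le e^{mb+\kappa m}(1+e^{2\kappa m})^{k_0-1}\le2^{k_0}e^{mb+(2k_0-1)\kappa m}.
\]

The function $\hat h=\sum_j\lambda_j\hat h^j$ satisfies \eqref{eq:good1}. On the circle $\RE\zeta=T_n+b+1$, \eqref{eq:flat} gives
\[
 |\hat h|\le2^{k_0}e^{-m+2k_0\kappa m}=2^{k_0}e^{-m/2}.
\]
As $m\ge N/5$, the Schwarz lemma in the variable $e^{-\zeta}$ yields \eqref{eq:good2} for large $N$. So $n$ is good.

The expected number of times that are not good is thus at most
\[
 C\tau/N+C_{\eps'}\log N+Ck_0p'\tau.
\]
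Choose first $p'$ and then $N$ to make this at most $p\tau$.
\end{proof}

\begin{theorem}\label{thm:stab}
Assumption~\ref{ass:stab} holds.
\end{theorem}

\begin{proof}
Fix a block length $n_*$. Let $\xi$ be a linear functional on $X$ of norm at most one that annihilates $\Ran\cA_{n_*}$. For $n\le n_*$, let $\xi_n$ be its pullback to time $n$ by \eqref{eq:lin} with all $u_k=0$. Then $\xi_0=\cJ_{n_*}^*\xi$. Moreover, $\xi_n$ annihilates $\Ran\cA_n$, because the linearized flow maps this space into $\Ran\cA_{n_*}$.

\medskip\noindent\emph{Step 1. A scalar recursion.}
Put $\beta_k=-\alpha c_k\xi_k(B_k)$. Let $f_{n\to k}=f_{\theta_{n+1},c_{n+1}}\circ\dots\circ f_{\theta_k,c_k}$, which is the identity if $k=n$. Iterating \eqref{eq:lin} gives
\begin{equation}\label{eq:dual}
 \xi_n(h)=\sum_{k=n+1}^{n_*}\beta_k\RE h\bigl(f_{n\to k-1}(\sigma+i\theta_k)\bigr)+\xi(h\circ f_{n\to n_*}).
\end{equation}
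Define
\[
 D_n=\sum_{k=n+1}^{n_*}|\beta_k|e^{-\delta(k-1-n)}+e^{-\delta(n_*-n)}.
\]
Then $D_{n_*}=1$ and $D_n=|\beta_{n+1}|+e^{-\delta}D_{n+1}$. By \eqref{eq:push}, \eqref{eq:point} and \eqref{eq:dual}, we have $\norm{\xi_n}\le CD_n$. Hence $|\beta_{n+1}|\le CD_{n+1}$, and there is a constant $\Lambda>0$ such that
\begin{equation}\label{eq:badstep}
 D_n\le e^{\Lambda}D_{n+1},\qquad 0\le n<n_*.
\end{equation}

\medskip\noindent\emph{Step 2. Contraction at good times.}
Let $n\le n_*-k_0$ be good. Take $\hat h$ from Definition~\ref{def:good}, and apply \eqref{eq:dual} to $h=\hat h\circ\Phi_n\in\Ran\cA_n$. Since $\Phi_n\circ f_{n\to k}=\Phi_k$, \eqref{eq:good1} gives
\[
 0=\beta_{n+1}+\sum_{k=n+k_0+1}^{n_*}\beta_k\RE\hat h(\zeta_k)+\xi(\hat h\circ\Phi_{n_*}).
\]
For $k>n+k_0$, \eqref{eq:physbounds} and the choice of $k_0$ give
\[
 \RE\zeta_k-T_n\ge c_-(k-1-n)-b\ge b+1.
\]
Similarly, $\RE\Phi_{n_*}(z)-T_n\ge c_-(n_*-n)-b\ge b+1$ when $\RE z=\sigma/2$. Using \eqref{eq:good2} and $c_-\ge\delta$, we get $|\beta_{n+1}|\le\eps_0e^be^{-\delta}D_{n+1}$. By the choice of $\eps_0$,
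\begin{equation}\label{eq:goodstep}
 D_n\le e^{-\delta/2}D_{n+1}.
\end{equation}

\medskip\noindent\emph{Step 3. Averaging.}
Let $\mathcal B$ be the number of times $n\in[0,n_*)$ that exceed $n_*-k_0$ or are not good. It does not depend on $\xi$. By \eqref{eq:badstep} and \eqref{eq:goodstep},
\[
 q_{n_*}\le e^Z,\qquad Z=\log C-\delta n_*/2+(\Lambda+\delta/2)\mathcal B.
\]
Take $N$ from Proposition~\ref{prop:good} for $p=\delta/(4\Lambda+2\delta)$. Variations with $u_k=0$ for $k\le n'$ are exactly the variations of the process started from $\Phi_{n'}$. By the Markov property, the bound of that proposition therefore holds on every interval $[n'+N,n'+N+\tau)$. Summing over such intervals gives
\[
 \E_g\mathcal B\le N+k_0+p(n_*+\tau).
\]
For $n_*$ large, it follows that $\E_gZ\le-1$ for all $g\in G$.

Fix such an $n_*$. Then $|Z|$ is bounded by a constant $Z_*$. If $\gamma$ is small enough that $\gamma Z_*\le1$ and $\gamma Z_*^2\le1/2$, then
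\[
 \E_gq_{n_*}^\gamma\le1+\gamma\E_gZ+\gamma^2Z_*^2\le1-\gamma/2.\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:basic} and Theorem~\ref{thm:stab}, Theorem~\ref{thm:criterion} applies. For $\varphi\in C(\Sigma_0)$, the value of $P\varphi$ is jointly continuous in the state and in $(\alpha,\eta,\sigma,c)$. Along a convergent sequence of parameters, every weak limit point of the invariant measures is therefore invariant for the limiting parameters. Uniqueness gives the continuity of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
The Schwarz lemma and \eqref{eq:koebe} give $T_n\le H_n\le T_n+\log4$, so it suffices to treat $T_n$. We use the martingale decomposition of \cite{GL}. Put $\bar\fc(g)=\int\fc\rho\dd\theta$. By \eqref{eq:gap}, the series $\chi=\sum_{n\ge0}P^n(\bar\fc-\sv)$ defines a $\gamma$-H\"older function. Set
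\[
 \Delta(g,\theta)=\fc(g,\theta)-\sv+\chi(F(g,\theta))-\chi(g).
\]
Then $\int\Delta\rho\dd\theta=0$ for every $g$, and
\[
 T_n-T_0-n\sv=\sum_{k=1}^n\Delta(g_{k-1},\theta_k)+\chi(g_0)-\chi(g_n).
\]
The sum is a martingale with bounded increments, so $T_n/n\to\sv$ almost surely.

The same decomposition shows that $n^{-1}\sum_{k<n}\varphi(g_k)\to\mu(\varphi)$ almost surely for every $\gamma$-H\"older $\varphi$. Hence the averages of the conditional variances converge to $\varsigma^2=\iint\Delta^2\rho\dd\theta\dd\mu$. The martingale central limit theorem \cite[Corollary~3.1]{HH} gives the Gaussian limit. The continuity of $\sv$ follows from that of $\mu$.

If $\alpha=0$, then $T_n=T_0+nc$ and $\varsigma=0$. Let $\alpha\ne0$, and suppose that $\varsigma=0$. By continuity, $\Delta$ vanishes on $\operatorname{supp}\mu\times\T$. Lemma~\ref{lem:basic} shows that $g_*\in\operatorname{supp}\mu$, and $F(g_*,0)=g_*$ by \eqref{eq:slit}. Hence
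\[
 \sv=\fc(g_*,0)=c\coth(\sigma/2)^\alpha\in\{c_-,c_+\}.
\]
On the other hand, $\RE g(\sigma+i\theta)$ has mean zero in $\theta$. So for every $g$ the continuous function $\fc(g,\cdot)$ takes the value $c\in(c_-,c_+)$. Together with \eqref{eq:bounds} and $\rho>0$, this gives $c_-<\sv<c_+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
(i) Local finiteness is part of Lemma~\ref{lem:window}. For fixed $j$, Theorem~\ref{thm:gap} and the continuity of $F$ and $\rho$ show that the window
\[
 W_n=(g_{n-j-1},\theta_{n-j},\dots,\theta_{n+j})
\]
converges in law to its stationary version $W_0^*$. The approximation in Lemma~\ref{lem:window} then gives the convergence of the clusters.

(ii) The shift of the stationary chain is ergodic, since $\mu$ is the only invariant measure. It replaces $K^*$ by $K^*-c_1^*$. Consider the suspension flow over the shift with roof function $c_1^*$, whose mean is $\sv$. The measure $\Pi$ is the image of the invariant probability of this flow, under a map that carries the flow to the vertical translations. So $\Pi$ is invariant and ergodic under these translations. The model is covariant under rotations of the cylinder, so uniqueness of $\mu$ makes $\Pi$ rotation invariant.

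Fix $\varphi\in C(\fF)$ and put
\[
 Z_n=\int_0^{c_{n+1}}\varphi(K_\infty-T_n-y)\dd y.
\]
Let $\eps>0$. By Lemma~\ref{lem:window} and uniform continuity, there are $j\ge1$ and a continuous $\psi$ with $\E|Z_n-\psi(W_n)|\le\eps$ for all $n>j$, and likewise for the stationary chain. By uniform approximation we may take $\psi$ to be Lipschitz. The conditional mean of $\psi(W_n)$ given the past up to time $n-j-1$ is then a Lipschitz function of $g_{n-j-1}$. By \eqref{eq:gap}, $\E\psi(W_n)\to\E\psi(W_0^*)$, and the covariance of $\psi(W_n)$ and $\psi(W_{n+k})$ decays exponentially in $k$, uniformly in $n$. So the averages of $\psi(W_n)$ converge in $L^2$ to $\E\psi(W_0^*)$. Letting $\eps\to0$ gives
\[
 \frac1n\int_{T_0}^{T_n}\varphi(K_\infty-y)\dd y=\frac1n\sum_{k<n}Z_k\longrightarrow\sv\,\Pi(\varphi)\quad\text{in }L^1.
\]
Finally, take $n=\lfloor Y/\sv\rfloor$ and use that $T_n-Y=o(Y)$ almost surely.
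\end{proof}

\appendix
\section{Estimates for holomorphic functions}

This appendix proves the two deterministic lemmas used in Section~\ref{sec:growth}. Functions on $\Cyl$ are lifted to the plane when convenient. We use Hadamard's three circles theorem in the following form. If a function is holomorphic and bounded by $B$ on a disc of radius $4r$, and bounded by $B\eps$ on the concentric disc of radius $r$, then it is bounded by $B\eps^{1/2}$ on the concentric disc of radius $2r$. Smallness thus passes along a chain of $k$ discs with exponent $2^{-k}$.

\subsection{Independence of slit variations}

\begin{lemma}\label{lem:independence}
There is $C$ with the following property. Let $g\in G$, $0<s\le1/C$ and $x\ge C$. Let $\theta^1,\dots,\theta^M\in\T$ have mutual distances at least $s$, and put $t^j=\fc(g,\theta^j)$. If $u_j,v_j\in\R$ and $\sum_j(u_j^2+v_j^2)=1$, then
\[
 y=\sum_{j=1}^M\bigl(u_j\va_{\theta^j,t^j}+v_j\vb_{\theta^j}\bigr)
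 \quad\text{satisfies}\quad
 \sup_{\RE w\ge x}|y(w)|\ge\exp\bigl(-(x/s)^C\bigr).
\]
\end{lemma}

\begin{proof}
Let $\eps$ be the supremum, and assume that $\eps\le1$. Put $\ell_\pm=\ell(c_\pm)$. We may assume that $s\le\ell_-/2$ and $x\ge\ell_++2$. Since $M\le2\pi/s$, \eqref{eq:fields} gives $|y|\le C/s$ on $\{\RE w\ge\ell_-/2\}$ outside the slits. The tips $w_j=\ell(t^j)+i\theta^j$ lie on the graph of $\theta\mapsto\ell(\fc(g,\theta))$, which is Lipschitz uniformly in $g\in G$. The function $y$ is holomorphic in the region above this graph. There is a constant $\kappa\in(0,1)$ such that this region contains the disc of center $w_j+r$ and radius $\kappa r$, for all $j$ and all $r>0$.

\medskip\noindent\emph{Step 1. The coefficients $u_j$.}
Consider the discs of center $w_j+r$ and radius $\kappa r/5$, where $r$ decreases from $2x$ by successive factors $1-\kappa/5$. The first one lies in $\{\RE w\ge x\}$. After $O(\log(x/s))$ steps we reach $r\in[s/8,s/4]$. On that disc the three circles theorem gives
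\[
 |y|\le(C/s)\,\eps^{\omega},\qquad \omega=(s/x)^C.
\]

The open disc of radius $s$ about $w_j$ meets no other slit. The radicand in $\va_{\theta^j,t^j}$ has just one zero there. It is a simple zero at $w_j$, with derivative $\coth(\ell(t^j)/2)\ge1$. Hence $y(w_j+\xi^2)$ extends holomorphically from $\{\RE\xi>0,\ |\xi|<\sqrt s\}$ to the whole disc $|\xi|<\sqrt s$. The extension is bounded by $C/s$, and its derivative at $0$ has modulus at least $|u_j|$.

We have just shown that this function is small on a disc of radius comparable to $\sqrt s$, centered in $(0,\sqrt s/2]$. A bounded number of further steps carries the smallness to $|\xi|\le\sqrt s/2$. After enlarging the constant in $\omega$, Cauchy's estimate gives
\[
 |u_j|\le s^{-C}\eps^\omega,\qquad 1\le j\le M.
\]

\medskip\noindent\emph{Step 2. The coefficients $v_j$.}
The three lines theorem on $\{\ell_+<\RE w<x\}$ gives $|y|\le s^{-C}\eps^\omega$ on $\RE w=\ell_++1$. By Step~1, a bound of the same form holds there for
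\[
 \sum_jv_j\vb_{\theta^j}(w)=\sum_jv_j+2\sum_{k\ge1}\Bigl(\sum_jv_je^{ik\theta^j}\Bigr)e^{-kw}.
\]
Hence $|\sum_jv_je^{ik\theta^j}|\le e^{Ck}s^{-C}\eps^\omega$ for all $k\ge0$. Each Lagrange interpolation polynomial for the nodes $e^{i\theta^j}$ has degree $M-1$, and the moduli of its coefficients sum to at most $(\pi/s)^{M-1}$. Therefore $|v_j|\le\exp(s^{-C})\eps^\omega$.

The coefficients form a unit vector, so the two steps give $1\le\exp(s^{-C})\eps^\omega$. This is the assertion.
\end{proof}

\subsection{Real parts along a curve}

\begin{lemma}\label{lem:small}
For all $\kappa,p'>0$ there are $\eps'\in(0,\kappa]$ and $m_0$ with the following property. Let $m\ge m_0$, and let $h$ be holomorphic on $\{\zeta\in\Cyl:|\RE\zeta|<L_0\}$ with
\[
 |h(\zeta)|\le e^{-m\RE\zeta+\eps'm},\qquad \max_{\RE\zeta=0}|h(\zeta)|\ge1.
\]
Let $\Gamma(\theta)=\Phi(\sigma+i\theta)$, where $\Phi\in\Sigma$ and $0\le T(\Phi)\le c_+k_0$. Then the set of $\theta\in\T$ with $|\RE h(\Gamma(\theta))|\le e^{-m\RE\Gamma(\theta)-\kappa m}$ has Lebesgue measure at most $p'$.
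\end{lemma}

\begin{proof}
Otherwise there are $\eps_j'\to0$, $m_j\to\infty$, and corresponding $h_j$ and $\Gamma_j$ whose exceptional sets $E_j$ have measure greater than $p'$. The curves extend holomorphically to $|\IM\theta|<\sigma$. By \eqref{eq:b}, they map $\{|\IM\theta|\le\sigma/2\}$ into $\{|\RE\zeta|\le L_0-2\}$. Passing to a subsequence, we may assume that $\Gamma_j$ converges locally uniformly to a curve $\Gamma$ of the same form, and that $\mathbf 1_{E_j}$ converges weakly in $L^2(\T)$ to a nonzero function.

On the real axis, $\IM\Gamma'(\theta)=\RE\Phi'(\sigma+i\theta)$ is real analytic with mean one, so it has finitely many zeros in $\T$. Choose $\theta_0$ in the support of the weak limit with $\IM\Gamma'(\theta_0)\ne0$. Then $\liminf_j|E_j\cap I|>0$ for every open interval $I\ni\theta_0$. For real $s,t$,
\[
 \RE\Gamma_j(s+it)-\RE\Gamma_j(s-it)=-\int_{-t}^t\IM\Gamma_j'(s+it')\dd t'.
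\]
Hence there are $\kappa_1>0$ and a small upper or lower half-disc $D$ centered at $\theta_0$ such that, for large $j$,
\begin{equation}\label{eq:side}
 \RE\Gamma_j(\theta)-\RE\Gamma_j(\bar\theta)\le-\kappa_1|\IM\theta|,\qquad\theta\in\overline D.
\end{equation}

Put $U_j(\zeta)=e^{m_j\zeta}h_j(\zeta)$, so that $|U_j|\le e^{\eps_j'm_j}$ on the strip. Define the holomorphic function
\[
 V_j(\theta)=U_j(\Gamma_j(\theta))+e^{m_j\Gamma_j(\theta)}\,\overline{h_j(\Gamma_j(\bar\theta))}.
\]
By \eqref{eq:side}, the second term has modulus at most $\exp(-\kappa_1m_j|\IM\theta|+\eps_j'm_j)$ on $\overline D$. So $|V_j|\le2e^{\eps_j'm_j}$ there. For real $\theta$ we have $V_j=2e^{m_j\Gamma_j}\RE h_j(\Gamma_j)$, and hence $|V_j|\le2e^{-\kappa m_j}$ on $E_j$.

Fix a closed disc $D'$ inside $D$. Seen from $D'$, the harmonic measure of $E_j\cap\partial D$ is bounded below for large $j$. The two constants theorem gives $\kappa_2>0$ such that $|V_j|\le e^{-\kappa_2m_j}$ on $D'$ for large $j$. The second term of $V_j$ is exponentially small on $D'$ as well. So $U_j$ is exponentially small on $\Gamma_j(D')$, which contains a fixed disc for large $j$ by Hurwitz's theorem.

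Since $\eps_j'\to0$, a fixed finite chain of discs now shows that $U_j\to0$ uniformly on the segment $[-i\pi,i\pi]$. But $|U_j|=|h_j|$ on this segment, and its maximum there is at least one. This is a contradiction.
\end{proof}

\section{A probabilistic lemma on the cluster}

The particles touch the boundary of the domain, so they are not continuous functions of the state. The next lemma shows that they are close to such functions in mean. The metric on $\fF^2$ is the sum of the two distances.

\begin{lemma}\label{lem:window}
For every $\eps>0$ there are $j\ge1$ and a continuous map $\mathsf K:G\times\T^{2j+1}\to\fF^2$ such that, for all $\Phi_0\in\Sigma$ and $n>j$,
\[
 \E\dist\bigl((K_n-T_n,K_\infty-T_n),\ \mathsf K(g_{n-j-1},\theta_{n-j},\dots,\theta_{n+j})\bigr)\le\eps.
\]
The same bound holds for the stationary chain at $n=0$. Almost surely, each compact subset of $\Cyl$ meets finitely many $Q_k^*$.
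\end{lemma}

\begin{proof}
\emph{Step 1. Distant particles.}
By \eqref{eq:koebe}, the set $K_{n-j-1}-T_n$ lies below height $\log4-c_-j$. For large $j$ it is therefore close to the lower end of the cylinder.

Normalized univalent functions on the disc are uniformly bounded in the Hardy space $H^{1/4}$, and the radial maximal function is bounded from $H^{1/4}$ to $L^{1/4}$ \cite[Theorems~3.16 and~1.9]{DurenHp}. Thus
\[
 \int_\T\sup_{x>0}e^{-\RE\Phi(x+i\theta)/4}\dd\theta\le C,\qquad\Phi\in\Sigma_0.
\]
By \eqref{eq:bounds}, given the past, the particle $Q_k$ reaches below height $T_{k-1}-y$ with probability at most $Ce^{-y/4}$. So, outside an event of probability $Ce^{-c_-j/8}$, every set $Q_{n+k}-T_n$ with $k>j$ lies above height $c_-(k-1)/2$. These sets are then close to the upper end. Both bounds also hold for the stationary chain, and with the Borel--Cantelli lemma they give the local finiteness.

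\medskip\noindent\emph{Step 2. The bases of the remaining particles.}
For $\Phi\in\Sigma_0$ and $0<s<\ell(c_-)$, let $l_s(\theta)$ be the spherical length of $\Phi(i\theta+(0,s])$. The image of $\Phi$ has bounded spherical area, so univalence and the Cauchy--Schwarz inequality give $\int_\T l_s^2\dd\theta\le Cs$. Vertical translations by at most $c_+(j+1)$ are Lipschitz on the sphere, with a constant depending on $j$. Hence, for $|k|\le j$, the mean distance between the closure of $Q_{n+k}-T_n$ and the arc
\[
 \Phi_{n+k-1}\bigl(i\theta_{n+k}+[s,\ell(c_{n+k})]\bigr)-T_n
\]
is at most $C_j\sqrt s$. This arc is a continuous function of $(g_{n-j-1},\theta_{n-j},\dots,\theta_{n+j})$.

Let the two components of $\mathsf K$ be the unions of these arcs over $-j\le k\le0$ and over $-j\le k\le j$. Choose first $j$ large and then $s$ small.
\end{proof}

\end{document}
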